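# Polarons and Clusters of a Light Impurity in a Two-Dimensional Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the ground-state energy of a light impurity with zero-range attraction in a two-dimensional Fermi gas. For large mass ratio $r$ the error is a vanishing fraction of the Fermi energy. To this accuracy the polaron ansatz is exact as long as $\ell=\ln(k_Fa_2)$ exceeds $\ell_c=(\pi r/11.70)^{1/2}$, a threshold with no constant correction. For stronger attraction the impurity traps itself in a cloud of order $\sqrt r$ atoms. Its energy then lies below that of the polaron by a universal function of $\ell_c-\ell$, which we give explicitly. Unlike the polaron–molecule transition found for comparable masses, this transition is continuous in the limit of large $r$. We also obtain the size of the dressing cloud and the number of atoms in it.

---

An impurity in an ideal Fermi gas is the simplest system in which few-body binding competes with a Fermi sea, and its two-dimensional (2D) version has been realized with cold atoms [1]. Zöllner, Bruun, and Pethick [2] compared a polaron with one particle-hole pair [3] to a bare dimer, and found that the polaron always has the lower energy. From the exact solution for an infinitely heavy impurity they concluded that neither state is reliable, and they left the case of finite mass open. Dressing the dimer produces a transition [4,5], as does diagrammatic Monte Carlo [6], whereas lattice simulations suggest a crossover [7]. For sufficiently heavy impurities, the polaron energy has been proved to be correct at weak coupling [8].

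Less is known about a light impurity, which can bind several fermions [9]. Variational phase diagrams include only the smallest clusters [5]. The work closest to ours is that of Givois, Tononi, and Petrov [10], who showed that in vacuum a light atom binds $N\gg1$ fermions if the mass ratio exceeds $1.074N^2$. We follow them in combining Thomas–Fermi theory with a correction that breaks its scale invariance, a mechanism also familiar from 2D bosons [11]. Their problem has no Fermi sea and therefore no polaron. Self-trapping in a Fermi sea has been studied for long-range forces [12].

In this paper we solve the problem at nonzero density in the limit opposite to that of Ref. [2], $r=m_a/m_b\to\infty$, where $m_a$ is the fermion mass and $m_b$ the impurity mass. Let $Q(\mathbf x)$ be the Townes profile, the positive radial solution of $-\nabla^2Q+Q=Q^3$ that decays at infinity, and let $C=\int Q^2\approx11.70$. With $a_2$ the scattering length, define

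$$\ell=\ln(k_Fa_2),\qquad \ell_c=\sqrt{\pi r/C},\qquad \Delta=\ell_c-\ell .$$

We find, for $\Delta$ below any fixed bound,

$$\frac{E}{\epsilon_F}=-\frac{r}{2\ell-1}-W(\Delta)+o(1).\tag{1}$$

The first term is the polaron energy. The function $W$ vanishes for $\Delta\le0$, and for $\Delta>0$ it is given parametrically by

$$W=\frac1{4\pi}\int Q^2\left[\rho Q^2-\ln(1+\rho Q^2)\right],\qquad \Delta=\frac1{4C}\int Q^4\ln(1+\rho Q^2).\tag{2}$$

The derivation is an asymptotic many-body expansion in which the omitted terms are estimated by power counting. We do not prove mathematical bounds on the remainder.

### Model

We take $\hbar=1$ and

$$H=\frac{\mathbf p_b^2}{2m_b}+\sum_i\frac{\mathbf p_i^2}{2m_a}-g\sum_i\delta(\mathbf x_i-\mathbf y),\qquad \frac1g=\frac{\mu}{\pi}\ln(\Lambda a_2).$$

Here $\mu$ is the reduced mass, $\Lambda\gg1/a_2$ cuts off the relative momentum, and the dimer binding energy is $\epsilon_B=1/2\mu a_2^2$. The gas has density $n_0=k_F^2/4\pi$ and Fermi energy $\epsilon_F=k_F^2/2m_a$. Energies are measured from the free gas at the same chemical potential.

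We count $\ell$ as being of order $\sqrt r$; for larger $\ell$ all corrections are smaller. Then $gm_b\sim1/\ell$ and $\epsilon_F\sim k_F^2/m_b\ell^2$. A term of order $g^j$ arising from momenta near $k_F$ therefore has the size

$$\frac{k_F^2}{m_b\ell^j}\sim\epsilon_F\,\ell^{2-j}.\tag{3}$$

The terms $j=1,2$ must be kept, and $\mu$ may be replaced by $m_b$. Lowering the cutoff at fixed $a_2$ generates only corrections of relative order $k_F^2/\Lambda^2$, so we may take $\Lambda=\sqrt r\,k_F$. Powers of $\ln r$ are omitted from error estimates.

We shall use $\int|\nabla Q|^2=C$, $\int Q^4=2C$, and the sharp Gagliardo–Nirenberg inequality [13]: for normalized real $\phi$,

$$\int|\nabla\phi|^2\ge\frac C2\int\phi^4 .\tag{4}$$

Equality holds only for $\phi=\pm Q(\mathbf x/R)/(R\sqrt C)$, with arbitrary size $R$, and its translates. These minimizers are nondegenerate apart from translations and dilations.

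### Polaron

The one-pair ansatz gives [2,3]

$$E_P=-\int_{q<k_F}\!\frac{d^2q}{(2\pi)^2}\left[\frac1g-\int_{k>k_F}\!\frac{d^2k}{(2\pi)^2}\,\frac1{\frac{(\mathbf k-\mathbf q)^2}{2m_b}+\frac{k^2-q^2}{2m_a}-E_P}\right]^{-1}.$$

The last two terms in the denominator matter only for $|\mathbf k-\mathbf q|\lesssim k_F/\sqrt\ell$, which concerns a fraction $\ell^{-1/2}$ of the holes. Without them, the integral

$$\int_{k>k_F}\frac{d^2k}{|\mathbf k-\mathbf q|^2}=\pi\ln\frac{\Lambda^2}{k_F^2-q^2}$$

turns the bracket into $(m_b/2\pi)[2\ell+\ln(1-q^2/k_F^2)]$. The logarithm averages to $-1$ over the Fermi sea. Thus $E_P=\Sigma(n_0)+O(\epsilon_F\ell^{-1/2})$, where

$$\Sigma(n)=-\frac{\pi n}{m_b\,[\ell(n)-\frac12]},\qquad \ell(n)=\ln\!\big(\sqrt{4\pi n}\,a_2\big).\tag{5}$$

Since $\Sigma(n_0)=-\epsilon_Fr/(2\ell-1)$, this is the first term of Eq. (1). Nothing happens to it at $\ell=\ell_c$.

### Cluster

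We now let the impurity occupy an orbital $\phi$ of size $R$, with $1\ll k_FR\ll r$, and let the Fermi sea adjust to a density $n(\mathbf x)$. The Hartree energy is

$$E_H=\int\left[\frac{|\nabla\phi|^2}{2m_b}+\frac{\pi}{m_a}(n-n_0)^2-g\,n\,\phi^2\right].\tag{6}$$

The second term is the Thomas–Fermi energy. A gradient correction $(\nabla n)^2/m_an$ would contribute at order $\epsilon_F$, but its coefficient vanishes in 2D. The only term of that order is proportional to $\nabla^2n$ and integrates to zero [14]. Higher gradients contribute $O(\epsilon_F/k_F^2R^2)$. Closed classical orbits at the Fermi energy, if present, give a shell correction $O(\epsilon_F/\sqrt{k_FR})$, the usual size for an integrable 2D system [15].

Next we add one particle-hole pair to this deformed sea. With momentum transfer $q\gtrsim1/R$, the pair costs an energy of order $v_Fq$, while the impurity recoil costs $q^2/2m_b$. Their ratio is at most of order

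$$\eta=k_FR/r\ll1 .$$

We may therefore drop the pair energy and sum over the fermion states by closure:

$$E_2=-g^2\iint\phi(\mathbf x)\,G(\mathbf x,\mathbf x')\,\phi(\mathbf x')\,S(\mathbf x,\mathbf x').$$

Here $G$ is the impurity Green function with the lowest level removed, and $S$ is the connected equal-time density correlation of the fermions.

For $qR\gg1$ both functions take their local forms, $G\to2m_b/q^2$ and $S\to nS_0(q/2k_F(\mathbf x))$, where $k_F(\mathbf x)=\sqrt{4\pi n}$. The structure factor is

$$S_0(z)=\frac2\pi\left(\arcsin z+z\sqrt{1-z^2}\right)\quad(z<1),\qquad S_0(z)=1\quad(z\ge1).$$

Because $S_0\propto q$ at small $q$, the region $q\lesssim1/R$ contributes only $O(\epsilon_F/k_FR)$. The same holds for the corrections of relative size $(qR)^{-2}$ at larger $q$. Using $\int_0^1S_0\,dz/z=\ln2+\frac12$, we obtain

$$E_2=-\frac{g^2m_b}{\pi}\int n\,\phi^2\left[\ln\frac{\Lambda}{k_F(\mathbf x)}+\frac12\right].$$

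On adding this to Eq. (6) the cutoff cancels. Up to terms of third order in $g$, the sum is

$$\mathcal F[\phi,n]=\int\left[\frac{|\nabla\phi|^2}{2m_b}+\frac{\pi}{m_a}(n-n_0)^2+\phi^2\,\Sigma(n)\right].\tag{7}$$

The function $\Sigma$ is the same as in Eq. (5), so the constant $\frac12$ has been obtained in two independent ways.

### Self-trapping

We first locate the global minimum of $\mathcal F$. Lowering the density never helps, so we take $n\ge n_0$. With $L=\ell(n)-\frac12$,

$$-\Sigma'(n)=\frac\pi{m_b}\,\frac{2L-1}{2L^2}\le\frac{\pi}{m_b\,\ell(n)}.\tag{8}$$

Hence $\Sigma(n)\ge\Sigma(n_0)-\pi(n-n_0)/m_b\ell$. Inserting this in Eq. (7) and minimizing over $n$ gives

$$\mathcal F-\Sigma(n_0)\ge\frac1{2m_b}\left[\int|\nabla\phi|^2-\frac{\ell_c^2}{\ell^2}\,\frac C2\int\phi^4\right].\tag{9}$$

For $\ell\ge\ell_c$ the right side is nonnegative by Eq. (4). The infimum is then $\Sigma(n_0)$, approached as $R\to\infty$.

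For fixed $\Delta>0$ the right side of Eq. (9) is unbounded below, but the cloud does not collapse. Let $n_*=n_0e^{2\Delta+2}$, so that $\ell(n_*)=\ell_c+1$. Integrating Eq. (8) separately below and above $n_*$ gives

$$\Sigma(n)-\Sigma(n_0)\ge-\frac{\pi(n-n_0)}{m_b(\ell_c+1)}-\frac{\pi n_*}{m_b}\left(\frac1\ell-\frac1{\ell_c+1}\right).$$

The last term is $O(\epsilon_F)$. Repeating the step that led to Eq. (9), we find

$$\mathcal F-\Sigma(n_0)\ge\frac1{2m_b}\left[1-\frac{\ell_c^2}{(\ell_c+1)^2}\right]\int|\nabla\phi|^2-O(\epsilon_F).\tag{10}$$

Any configuration that competes with the polaron therefore has $k_FR\gtrsim\sqrt\ell$. By Eq. (9) it also saturates Eq. (4) to relative accuracy $O(1/\ell)$. Its shape is thus the Townes profile, and only its size remains to be determined.

Write $n=n_0(1+w)$. Expanding Eq. (5),

$$\Sigma(n)-\Sigma(n_0)=-\frac{\pi n_0}{m_b}\left[\frac w\ell-\frac{s(w)}{2\ell^2}+O(\ell^{-3})\right],$$

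where $s(w)=(1+w)\ln(1+w)-w$. To leading order the optimal density is $w=r\phi^2/2\ell n_0$, that is,

$$w=\rho\,Q^2(\mathbf x/R),\qquad \rho=\frac{2\ell_c}{(k_FR)^2}.\tag{11}$$

The term containing $s$ is of order $\epsilon_F$, whereas the stiffness of the profile is of order $\ell\epsilon_F$. The change of shape that this term induces lowers the energy by only $O(\epsilon_F/\ell)$, so we may evaluate it on Eq. (11).

The remaining terms give $(1-\ell_c^2/\ell^2)/2m_bR^2$. With $r/\ell_c^2=C/\pi$, the total is

$$\frac{\mathcal F-\Sigma(n_0)}{\epsilon_F}=-\frac{C\Delta}{\pi}\,\rho+\frac1{4\pi}\int Q^2\,s(\rho Q^2)+O(1/\ell).\tag{12}$$

Since $s'(w)=\ln(1+w)$, this function of $\rho\ge0$ is strictly convex and has a single minimum. For $\Delta\le0$ the minimum is at $\rho=0$. For $\Delta>0$, setting the derivative to zero gives the second relation in Eq. (2), and substituting back gives the first.

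The condition on $\rho$ has a simple meaning. The cloud contracts until the local value of $\ln(k_Fa_2)$, averaged with weight $Q^4$, equals $\ell_c$.

### Light-impurity limit

So far we have evaluated a trial state. We now show that the terms it omits are $o(\epsilon_F)$.

The expansion about the Hartree state needs $\eta\ll1$, which fails for a completely delocalized impurity. This difficulty is removed by a localization argument as in Ref. [16]. Let $\theta$ be a normalized real function supported in the unit disk, and set $\theta_{\mathbf z}(\mathbf y)=\theta((\mathbf y-\mathbf z)/R_0)/R_0$. For the zero-range Hamiltonian and any normalized state,

$$\int d^2z\,\langle\theta_{\mathbf z}\Psi|H|\theta_{\mathbf z}\Psi\rangle=\langle\Psi|H|\Psi\rangle+\frac{\int|\nabla\theta|^2}{2m_bR_0^2}.$$

Confining the impurity to a disk of radius $R_0=r^{3/4}/k_F$ therefore changes the exact energy by at most $O(\epsilon_Fr^{-1/2})$. Together with Eq. (10), this leaves the range

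$$r^{1/4}\lesssim k_FR\lesssim r^{3/4},$$

in which both $1/k_FR$ and $\eta$ are $O(r^{-1/4})$.

Equation (10) also covers much denser clouds, since Eq. (7) applies locally as long as they contain many atoms. That ceases to be true only at $\ell(n)\sim r$, where the attraction in Eq. (9) is already smaller than the kinetic energy by a factor of order $1/r$.

The corrections to the Hartree state fall into three classes.

*(i) Short waves.* If all momentum transfers are of order $k_F$ or larger and the impurity stays excited, every energy denominator is at least of order $k_F^2/m_b$, and Eq. (3) applies. The term $j=2$ is $E_2$. The terms $j\ge3$ are $O(\epsilon_F/\ell)$.

*(ii) Long waves.* For $q\sim1/R$ the fermions respond with the large compressibility $m_a/2\pi$. Since $g^2m_am_b\sim1$, these terms are not ordered by powers of $g$, and we need a different expansion parameter.

Consider the action for the long-wave density. The impurity is fast and contributes its instantaneous ground-state energy. We measure lengths in units of $R$, times in units of $R/v_F$, and density changes in units of $1/gm_bR^2$. The impurity energy and the fermion energy are then both of order $1/m_bR^2$. Nonlinear fermion response enters with powers of $\delta n/n_0\sim\ell/(k_FR)^2\lesssim1$. The action is thus a functional of order unity multiplied by

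$$\frac1{m_bR^2}\,\frac R{v_F}=\frac1\eta .$$

It follows that the loop expansion is an expansion in $\eta$. The saddle point is the Hartree state, and the term with $j$ loops is of order $\eta^j/m_bR^2$.

The one-loop term is the sum of ring diagrams,

$$E_{\rm ring}=\frac12\int\frac{d\omega}{2\pi}\,{\rm Tr}\ln\left[1-g^2\,\Pi(i\omega)X\right],\tag{13}$$

where $X=2\phi G\phi$ and $\Pi$ are the density responses of the impurity and of the gas. The part linear in $\Pi X$ is $E_2$, which has been counted. For $1/R\ll q\ll k_F$,

$$g^2\Pi X\simeq\frac{2\pi r}{\ell^2}\,\frac{\phi^2}{q^2}\left[1-\frac{|\omega|}{\sqrt{\omega^2+v_F^2q^2}}\right].$$

This is of order $(qR)^{-2}$ over a frequency range $v_Fq$. The rest of Eq. (13) is therefore of order

$$\int_{q>1/R}R^2\,d^2q\;\frac{v_Fq}{(qR)^4}\sim\frac{v_F}{R}=\frac{2\epsilon_F}{k_FR}.$$

At $q\sim1/R$, stability of the saddle point keeps the eigenvalues of $g^2\Pi X$ from exceeding one. Translations and dilations approach one as $\omega\to0$, but this produces only an integrable logarithm and leaves the estimate unchanged.

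*(iii) Mixed terms.* Short-wave parts of a diagram act as local vertices in the long-wave action. The largest such vertex is the density-dependent term in $\phi^2\Sigma(n)$, which we have kept at the saddle point. Inserted in a loop, it gives a correction to class (ii) of relative order $1/\ell$.

Vertices containing gradients of $\phi$ change the impurity mass by a fraction $O(1/\ell^2)$, and hence the energy by $O(\epsilon_F/\ell)$. Finally, the impurity may return to its lowest level while short-wave pairs remain, which gives a denominator of order $\epsilon_F$. This is the second-order effect of an induced interaction between fermions, whose energy density is of order $\epsilon_F\phi^2$. It contributes

$$\int\frac{(\epsilon_F\phi^2)^2}{n_0\epsilon_F}\sim\frac{\epsilon_F}{(k_FR)^2}.$$

All these terms are $O(\epsilon_Fr^{-1/4})$ or smaller. The shell correction can be as large as $O(\epsilon_Fr^{-1/8})$. It is absent for small $\rho$, because $x^2(1+\rho Q^2)$ is then increasing and there are no closed orbits. The ground-state energy is therefore the minimum of Eq. (12), which is Eq. (1).

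### Dressing cloud of a light impurity

Let $I=\int Q^6$. Just beyond threshold, Eq. (2) gives

$$\rho\simeq\frac{4C}{I}\,\Delta,\qquad W\simeq\frac{2C^2}{\pi I}\,\Delta^2 .\tag{14}$$

The cloud contracts continuously, with $R\propto\Delta^{-1/2}$, and the second derivative of the energy jumps. The transition is of second order.

For large $\Delta$, taken after $r\to\infty$, we have $\ln\rho\to2\Delta-\chi$ with $\chi=\int Q^4\ln Q^2/2C$, and $W\to C\rho/2\pi$. Hence

$$\epsilon_FW\to\frac{C}{2\pi r}\,e^{2\ell_c-\chi}\,\epsilon_B .$$

The density has dropped out, as it must for a cluster that is bound in vacuum. The function $W$ thus connects the polaron to the vacuum cluster. The error of the polaron ansatz is $\epsilon_FW$, which grows as $e^{2\Delta}$.

No ansatz with a fixed number of pairs on the uniform sea can describe this cloud. It stores an energy $1/m_bR^2$ in excitations of energy $v_F/R$, and so contains of order $1/\eta\sim r^{3/4}$ pairs.

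The number of atoms in the cloud is $\nu=-\partial E/\partial\epsilon_F$ at fixed $\epsilon_B$ [2]. The exact energy is concave in $\ell$ at fixed $\epsilon_F$ [17], and the second derivative of $r/(2\ell-1)$ tends to zero. Equation (1) may therefore be differentiated once. Using $W'=C\rho/\pi$ and $\partial\ell/\partial\ln\epsilon_F=\frac12$, we find

$$\nu=\frac r{2\ell}-\frac1{4\pi}\int Q^2\ln(1+\rho Q^2)+o(1).\tag{15}$$

As a check, stationarity of Eq. (7) gives $n-n_0\simeq r\phi^2/2\ell(n)$. Expanding $\ell(n)=\ell+\frac12\ln(1+\rho Q^2)$ and integrating over space reproduces Eq. (15).

At threshold the cloud contains $\nu_c=(Cr/4\pi)^{1/2}$ atoms. Equivalently $r=1.074\,\nu_c^2$, which is the vacuum binding condition of Ref. [10]. The number $\nu$ does not jump there. Instead, its slope $d\nu/d\Delta$ drops from $C/2\pi$ to $(C/2\pi)(1-4C/I)$, which is positive because $CI>(2C)^2$ by the Schwarz inequality. For large $\Delta$, $\nu$ saturates at a value that exceeds $\nu_c$ by a number of order one. The polaron ansatz gives only the first term of Eq. (15) and misses this saturation.

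The transition is more visible in the contact, which governs the tail of the radio-frequency spectrum. For fixed $\Delta$,

$$-\epsilon_B\frac{\partial E}{\partial\epsilon_B}=\frac{C}{4\pi}\,(1+2\rho)\,\epsilon_F+o(\epsilon_F).$$

It is constant on the polaron side and measures $\rho$ directly on the other.

At finite $r$ the singularity in Eq. (14) is modified. Near threshold, the remainder of Eq. (13) has the form $b\,v_F/R$, where $b$ is a pure number. This adds a term proportional to $b\sqrt{\rho/\ell_c}$ to Eq. (12), which matters for $|\Delta|\lesssim r^{-1/6}$. Within this shrinking interval it rounds the transition if $b<0$ and makes it weakly first order if $b>0$. We have not evaluated $b$. Nor does our accuracy resolve level crossings at which single atoms are captured, or determine the quasiparticle residue. For $^6$Li in a gas of $^{173}$Yb the formulas give $\ell_c\approx2.8$ and $\nu_c\approx5$, but corrections at this mass ratio will be appreciable.

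In summary, the energy of a light impurity in a 2D Fermi gas can be found up to a vanishing fraction of $\epsilon_F$, in a regime where it is much larger than $\epsilon_F$. The polaron ansatz is asymptotically exact for $\ln(k_Fa_2)\ge(\pi r/C)^{1/2}$. Beyond this point the ground state changes continuously into a large cluster, whose energy, size, and atom number are given by Eqs. (1), (2), (11), and (15).
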